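\documentclass[12pt]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\grR}{\mathrm{gr}_{\mathcal{V}}R}
\newcommand{\ini}{\mathrm{in}_{\succ}}
\newcommand{\Gred}{\mathcal{G}_{\mathrm{red}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
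\newtheorem{definition}[theorem]{Definition}

\title[Lifting Gr\"obner bases]{On lifting Gr\"obner bases for normal Seshadri stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal Seshadri stratification degenerates a projective variety into a union of normal toric varieties. For stratifications of finite type, Chiriv\`i, Fang and Littelmann proved that subduction turns the reduced Gr\"obner basis of the special fibre into that of the variety. We give a short proof of their theorem, based on one comparison of a standard monomial with an arbitrary monomial. The finite type hypothesis is not needed, and the Koszul property for stratifications of LS-type follows directly.
\end{abstract}

\maketitle

\section{Introduction}

Chiriv\`i, Fang and Littelmann defined Seshadri stratifications in \cite{CFL1} in order to obtain standard monomial theories from geometry. Such a stratification of a projective variety $X\subseteq\mathbb{P}(V)$ determines a quasi-valuation $\cV$ on the homogeneous coordinate ring $R$. Its values form a finite union $\Gamma$ of monoids, and the associated graded algebra $\grR$ defines a semi-toric degeneration of $X$.

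The stratification is normal if these monoids are saturated. Both $R$ and $\grR$ are then presented as quotients of a polynomial ring $S$ whose variables correspond to the indecomposable elements of $\Gamma$, and the subduction algorithm lifts relations of $\grR$ to relations of $R$. The main theorem of \cite{CFL2} (Theorem 3.2 there) states that, if the number of variables is finite, this lifting takes the reduced Gr\"obner basis for a certain reverse lexicographic order to the reduced Gr\"obner basis.

In this article we give a simpler proof of that theorem, for the same monomial order and the same lifts, and without the finiteness assumption (Theorem \ref{Thm:Lift}). The Koszul property \cite[Theorem 3.3]{CFL2} is recovered as a corollary.

The original proof is the only one we know in this generality. It starts from the uniqueness of standard decompositions, characterizes their first summands \cite[Proposition 2.5]{CFL2}, and compares two such decompositions by an iterated case analysis \cite[Lemma 3.1]{CFL2}. It then uses the isomorphism of $\grR$ with the fan algebra, Buchberger's algorithm for binomial ideals, and the equality of the Hilbert functions of $R$ and $\grR$. None of these is an input here. We compare a standard monomial with an \emph{arbitrary} one (Lemma \ref{Lem:Key}). After cancelling common factors, this takes a single chain of inequalities, with no cases and no induction. The comparison determines the two initial ideals simultaneously, and also yields the uniqueness of standard decompositions.

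Several ideas come from earlier work. Saturation is used as in \cite{CFL2}, to subtract one indecomposable element from another. The passage from straightening relations to a Gr\"obner basis is classical; see \cite{LLM} for Schubert varieties and \cite{Ch2} for LS-algebras. Two special cases of Lemma \ref{Lem:Key} are known. For two standard monomials it is \cite[Lemma 3.1]{CFL2}. For the LS-monoid of a single chain and two monomials of equal weight it is \cite[Lemma 6.4]{CCFL}, whose proof also cancels a common factor and compares first factors, but relies on all generators having degree one.

Section \ref{Sec:SS} contains the definitions and the properties of $\cV$ that we quote, all of which hold without normality. The theorem and the Koszul property are proved in Section \ref{Sec:GB}. In Section \ref{Sec:Ex} we work out a normal stratification which is not of finite type.

\section{Seshadri stratifications}\label{Sec:SS}

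Let $\KK$ be an algebraically closed field, $V$ a finite dimensional $\KK$-vector space, and $X\subseteq\mathbb{P}(V)$ an irreducible projective variety with homogeneous coordinate ring $R$.

\subsection{Definition}

Consider irreducible subvarieties $X_p\subseteq X$, indexed by a finite set $A$ and including $X$ itself. We order $A$ by inclusion of the subvarieties. For each $p\in A$ let $f_p\in\mathrm{Sym}(V^*)$ be homogeneous of positive degree.

\begin{definition}[\cite{CFL1}]
These data form a \emph{Seshadri stratification} if, for all $p,q\in A$:
\begin{enumerate}
\item[(S1)] $X_p$ is smooth in codimension one, and $X_q$ is a divisor in $X_p$ when $p$ covers $q$;
\item[(S2)] $f_q$ is zero on $X_p$ unless $q\leq p$;
\item[(S3)] the zero set of $f_p$ in $X_p$ is the union of the $X_{p'}$ with $p'$ covered by $p$.
\end{enumerate}
\end{definition}

\subsection{The quasi-valuation and the fan of monoids}

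Fix a Seshadri stratification and any total order $>^t$ refining the order of $A$. We order $\QQ^A$ lexicographically: $\ua>\ub$ if $a_p>b_p$ for the $>^t$-largest $p$ with $a_p\neq b_p$. Put
\[
\supp\ua:=\{p\in A\mid a_p\neq0\},\qquad \deg\ua:=\sum_{p\in A}a_p\deg f_p.
\]

Let $\cV:R\setminus\{0\}\to\QQ^A$ be the quasi-valuation attached to these data in \cite{CFL1,CFL3}. Being a quasi-valuation means that
\[
\cV(g+h)\geq\min\{\cV(g),\cV(h)\},\qquad \cV(\lambda g)=\cV(g),\qquad \cV(gh)\geq\cV(g)+\cV(h)
\]
for $\lambda\in\KK^*$, whenever all arguments are non-zero. Let $\Gamma$ be the image of $\cV$, and for a maximal chain $\fC$ in $A$ put $\Gamma_\fC:=\{\ua\in\Gamma\mid\supp\ua\subseteq\fC\}$. For $\ua\in\QQ^A$, let $R_{\geq\ua}$ (resp.\ $R_{>\ua}$) consist of $0$ and the functions of value $\geq\ua$ (resp.\ $>\ua$). The algebra $\grR$ is the direct sum of the \emph{leaves} $R_{\geq\ua}/R_{>\ua}$, which vanish for $\ua\notin\Gamma$. We write $\overline g$ for the class of $g\neq0$ in the leaf of $\cV(g)$.

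We need only the following basic properties of $\cV$. They are proved in \cite{CFL1}; for an arbitrary refinement $>^t$ see \cite[Theorem 2.11, Proposition 2.12, Remark 2.13]{CFL3}.

\begin{theorem}[\cite{CFL1,CFL3}]\label{Thm:Basic}
For every Seshadri stratification:
\begin{enumerate}
\item $\Gamma$ is contained in $\QQ^A_{\geq0}$ and is the union of the $\Gamma_\fC$, each of which is a finitely generated monoid;
\item $\cV(gh)=\cV(g)+\cV(h)$ if the supports of $\cV(g)$ and $\cV(h)$ lie in a common chain;
\item the leaf of each $\ua\in\Gamma$ has dimension one;
\item each $\ua\in\Gamma$ is the value of a homogeneous function, and every such function has degree $\deg\ua$.
\end{enumerate}
\end{theorem}

In particular, the non-zero elements of $\Gamma$ have positive integral degrees, and there are finitely many in each degree.

\subsection{Normal Seshadri stratifications}

\begin{definition}
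The stratification is \emph{normal} if every $\Gamma_\fC$ is saturated, that is, $\Gamma_\fC=\mathbb{Z}\Gamma_\fC\cap\QQ^A_{\geq0}$.
\end{definition}

For non-zero $\ua,\ub\in\Gamma$ write $\ua\gg\ub$ if $\min\supp\ua\geq\max\supp\ub$. This relation is transitive. A non-zero element of $\Gamma$ is \emph{indecomposable} if it is not of the form $\ua+\ub$ with $\ua\gg\ub$. Let $\GG$ be the set of indecomposable elements. A normal stratification is \emph{of finite type} if $\GG$ is finite; we do not assume this.

Let $S:=\KK[y_{\uu}\mid\uu\in\GG]$. A monomial $M=y_{\ua_1}\cdots y_{\ua_s}$ has \emph{weight} $\wt M:=\ua_1+\dots+\ua_s\in\QQ^A$ and \emph{degree} $\deg M:=\deg(\wt M)$. It is \emph{standard} if its factors can be arranged so that $\ua_1\gg\dots\gg\ua_s$. This includes $M=1$. By transitivity, divisors of standard monomials are standard.

\section{Gr\"obner bases and applications}\label{Sec:GB}

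From now on the stratification is normal. For each $\uu\in\GG$ choose a homogeneous $g_{\uu}\in R$ of value $\uu$, and define algebra homomorphisms
\[
\psi:S\to R,\quad y_{\uu}\mapsto g_{\uu},\qquad\qquad
\varphi:S\to\grR,\quad y_{\uu}\mapsto\overline g_{\uu},
\]
with kernels $I$ and $I_\cV$ respectively. For a monomial $M$, the function $\psi(M)$ is homogeneous of degree $\deg M$ and lies in $R_{\geq\wt M}$. Its class in the leaf of $\wt M$ is $\varphi(M)$.

\subsection{Comparing monomials}

We use the monomial order of \cite[Section 3.2]{CFL2}. Thus $M\prec N$ if $\deg M<\deg N$, or if the degrees agree and, for the largest $\uv\in\GG$ such that $y_{\uv}$ has different exponents in $M$ and $N$, the exponent in $M$ is the greater one. This is a well-order even for infinite $\GG$, because each degree contains finitely many monomials.

\begin{lemma}\label{Lem:Key}
Let $N$ be a standard monomial and $M$ any monomial of the same degree. If $M\prec N$, then $\wt M>\wt N$.
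\end{lemma}

\begin{proof}
After cancelling common factors we may assume that $M$ and $N$ are coprime. They are distinct and of equal degree, so neither is $1$. Write $N=y_{\ua_1}\cdots y_{\ua_s}$ with $\ua_1\gg\dots\gg\ua_s$, and put $\uu:=\ua_1$ and $p:=\min\supp\uu$. As $M\prec N$, the variable $y_{\uv}$ of largest index in $MN$ divides $M$. If the lemma fails, we therefore have
\[
\uu<\uv\leq\wt M\leq\wt N.
\]
The two ends have the same coordinate at every $q>^tp$. Since the order is lexicographic, $\uv$ shares these coordinates, and $v_p\geq u_p$. For $q<^tp$ we have $v_q\geq0=u_q$. Hence $\uv-\uu$ is non-zero, has non-negative coordinates, and is supported in $\{q\mid q\leq^tp\}$.

It follows that a maximal chain $\fC$ containing $\supp\uv$ also contains $\supp\uu$, and saturation gives $\uv-\uu\in\Gamma_\fC$. The orders $\leq$ and $\leq^t$ agree on $\fC$, so $\uu\gg\uv-\uu$. This is impossible, since $\uv$ is indecomposable.
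\end{proof}

\subsection{Lifting relations}

The next proposition is known \cite[Section 15]{CFL1}, and is what makes the lifts well defined. We prove it to keep the argument self-contained.

\begin{proposition}\label{Prop:Basis}
The standard monomials are mapped bijectively by $\psi$ onto a basis of $R$, and by $\varphi$ onto a basis of $\grR$. For a non-trivial linear combination of standard monomials $N$,
\begin{equation}\label{Eq:Min}
\cV\Big(\sum c_N\psi(N)\Big)=\min\{\wt N\mid c_N\neq0\}.
\end{equation}
\end{proposition}

\begin{proof}
For standard $N$ we have $\cV(\psi(N))=\wt N$ by Theorem \ref{Thm:Basic}(2). These weights are pairwise distinct by Lemma \ref{Lem:Key}. This gives the linear independence of the $\psi(N)$, and \eqref{Eq:Min}.

Every non-zero $\ua\in\Gamma$ is such a weight. Indeed, write $\ua=\ua_1+\dots+\ua_s$ with $\ua_1\gg\dots\gg\ua_s$ in $\Gamma\setminus\{0\}$ and with $s\leq\deg\ua$ as large as possible. Decomposing some $\ua_i$ would give a longer expression of this kind, so all $\ua_i$ lie in $\GG$. By Theorem \ref{Thm:Basic}(3), the $\varphi(N)$ thus form a basis of $\grR$.

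Finally, let $f\in R$ be non-zero and homogeneous. Take the standard monomial $N$ of weight $\cV(f)$ and the scalar $\lambda$ with $\overline f=\lambda\varphi(N)$. Then $f-\lambda\psi(N)$ is zero, or is homogeneous of the same degree and has a larger value. As $\Gamma$ is finite in each degree, repeating this step leads to zero. So the $\psi(N)$ span $R$.
\end{proof}

The procedure in the last paragraph is the \emph{subduction algorithm}. Applied to $\psi(r)$ for a homogeneous $r\in I_\cV$, it produces a linear combination $h\in S$ of standard monomials with $\psi(h)=\psi(r)$; here $h=0$ if $\psi(r)=0$. As in \cite[Section 3.1]{CFL2}, the \emph{lift} of $r$ is
\[
\widetilde r:=r-h\in I.
\]

\subsection{Lifting Gr\"obner bases}

Let $\ini(J)$ be the initial ideal of an ideal $J\subseteq S$. The reduced Gr\"obner basis $\Gred(J,\succ)$ has one element for each minimal monomial generator $M$ of $\ini(J)$: the unique element of $J$ with initial term $M$ and no other monomial in $\ini(J)$.

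\begin{theorem}\label{Thm:Lift}
For every normal Seshadri stratification,
\[
\Gred(I,\succ)=\{\widetilde r\mid r\in\Gred(I_\cV,\succ)\}.
\]
Moreover, $\ini(I)=\ini(I_\cV)$ is the span of the non-standard monomials.
\end{theorem}

\begin{proof}
Let $J$ be $I$ or $I_\cV$. By Proposition \ref{Prop:Basis}, for each non-standard monomial $M$ there is exactly one element of $J$ of the form
\begin{equation}\label{Eq:Str}
r_J(M)=M-\sum_{N\text{ standard}}c_NN,
\end{equation}
and these elements span $J$ as a vector space.

If $c_N\neq0$, then $\deg N=\deg M$ and $\wt N\geq\wt M$. For $J=I$ this follows from homogeneity and \eqref{Eq:Min}, because $\psi(M)\in R_{\geq\wt M}$. For $J=I_\cV$ the weights are even equal, because $\varphi(M)$ lies in the leaf of $\wt M$. Lemma \ref{Lem:Key} now excludes $M\prec N$, so $M$ is the initial term of $r_J(M)$.

These initial terms are pairwise distinct, so every non-zero linear combination of the $r_J(M)$ has one of them as its initial monomial. Therefore $\ini(J)$ is spanned by the non-standard monomials, and $\Gred(J,\succ)$ consists of the $r_J(M)$ with $M$ minimal among them for divisibility.

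Lifting changes $r_{I_\cV}(M)$ only by standard monomials. The result is an element of $I$ of the form \eqref{Eq:Str}, hence equals $r_I(M)$.
\end{proof}

\subsection{Koszul property}

For a maximal chain $\fC:p_d>\dots>p_0$ and $1\leq k\leq d$, let $b_k$ be the vanishing order of $f_{p_k}|_{X_{p_k}}$ along $X_{p_{k-1}}$. The stratification is \emph{of LS-type} \cite{CFL2} if all $f_p$ are linear and each $\Gamma_\fC$ consists of those $\ua\in\QQ^\fC_{\geq0}$ whose partial sums $s_k:=a_{p_d}+\dots+a_{p_k}$ satisfy $s_0\in\mathbb Z$ and $b_ks_k\in\mathbb Z$ for $1\leq k\leq d$. Such a stratification is normal.

\begin{corollary}
The initial terms of $\Gred(I,\succ)$ are the non-standard products $y_{\uu}y_{\uv}$ with $\uu,\uv\in\GG$. If all elements of $\GG$ have degree one, then $R$ is Koszul. This applies to every stratification of LS-type.
\end{corollary}

\begin{proof}
If any two factors of a monomial have a standard product, transitivity allows us to sort all its factors by $\gg$, so the monomial is standard. Together with Theorem \ref{Thm:Lift} this proves the first claim. If all elements of $\GG$ have degree one, then $\GG$ is finite and $I$ has a Gr\"obner basis of quadrics. A standard graded algebra with such a presentation is Koszul \cite{An,Fr}.

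For the last claim we recall the usual cutting of LS-paths (\cite{Ch1}, \cite[Lemma 2.10]{CFL2}). Let $\ua\in\Gamma_\fC$ have degree $s_0>1$. The vectors $\ua'$ and $\ua''$ with partial sums $\min\{s_k,1\}$ and $\max\{s_k-1,0\}$ are non-zero elements of $\Gamma_\fC$. They satisfy $\ua=\ua'+\ua''$ and $\ua'\gg\ua''$, so $\ua\notin\GG$.
\end{proof}

\section{Example}\label{Sec:Ex}

We close with a case of Theorem \ref{Thm:Lift} in which $\GG$ is infinite. Let $X\subseteq\mathbb P^3$ be the quadric cone $z^2=x_2(x_0+x_1)$. The subvarieties
\[
X_{p_2}=X,\qquad X_{p_1}=\{x_2=z=0\},\qquad X_{p_0}=\{x_2=x_1=z=0\}
\]
and the functions $f_{p_i}=x_i$ form a Seshadri stratification. Since $A$ is a chain, $\cV$ is a valuation. By \cite[Lemma 8.3]{CFL1}, $\cV(x_i)$ is the unit vector $e_i$ at $p_i$. The equation of $X$ then gives $\cV(z)=\frac12(e_2+e_0)$. Put
\[
\uu_n:=\cV(zx_1^n)=\tfrac12e_2+ne_1+\tfrac12e_0\qquad(n\geq0).
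\]
The monomials $x_2^ax_1^bx_0^cz^\epsilon$ with $\epsilon\in\{0,1\}$ form a basis of $R$ and have distinct values. Hence $\Gamma=\mathbb N^3\cup(\uu_0+\mathbb N^3)$, which is saturated. If $\uu_n$ is a sum of two non-zero elements of $\Gamma$, their supports are $\{p_1\}$ and a set containing $p_2$ and $p_0$, so they are not related by $\gg$. Splitting off $e_2$ or $e_0$ where possible, one finds
\[
\GG=\{e_2,e_1,e_0\}\cup\{\uu_n\mid n\geq0\}.
\]

Choose $g_{e_i}=x_i$ and $g_{\uu_n}=zx_1^n$, and denote the corresponding variables by $y_i$ and $t_n$. The non-standard products of two variables are $y_1t_n$ and $t_mt_n$. The reduced Gr\"obner basis of $I_\cV$ consists of
\[
y_1t_n-t_{n+1}\quad(n\geq0),\qquad t_mt_n-y_2y_1^{m+n}y_0\quad(0\leq m\leq n).
\]
The relations of the first family already lie in $I$. One of the second family is sent by $\psi$ to $x_2x_1^{m+n+1}$, so its lift is
\[
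t_mt_n-y_2y_1^{m+n}y_0-y_2y_1^{m+n+1}.
\]
These lifts and the first family form the reduced Gr\"obner basis of $I$.

\end{document}
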